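\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\E{{\mathbb{E}}}
\def\A{{\mathcal{A}}}
\def\F{{\mathcal{F}}}
\def\Ex{{\mathcal{E}}}
\def\Ot{{\widetilde O}}
\def\eps{\varepsilon}
\def\xvec{{\boldsymbol{x}}}
\def\av#1{\langle#1\rangle}

\title{Asymptotic enumeration of regular graphs\\ with large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d=d(n)\ge3$ and $g=g(n)\ge2$ be integers, and let $R(n,d,g)$ be the
number of labelled $d$-regular graphs on $n$ vertices with girth greater
than~$g$. The asymptotic value of $R(n,d,g)$ is known for bounded $d$ and
$g$ (Bollob\'as, 1980; Wormald, 1981), and more generally when
$(d-1)^{2g-1}=o(n)$ (McKay, Wormald and Wysocka, 2004). We determine it
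whenever $(d-1)^g\le n^{1-\eps}$. For fixed $d$ this covers girth
$c\log_{d-1}n$ for every $c<1$, in place of $c<\frac12$. The earlier
formula remains true for $c<\frac23$, after which exactly one further term
is needed. The proof applies switchings to weighted pairings. We also show
that, for fixed $d$ and $(d-1)^g\le n/10$, almost all of these graphs have
every nontrivial eigenvalue at most $2\sqrt{d-1}+o(1)$ in absolute value.
\end{abstract}

\section{Introduction}

Let $d=d(n)\ge3$ and $g=g(n)\ge2$ be integers such that $N=dn$ is even.
Let $R(n,d,g)$ be the number of simple $d$-regular graphs on the vertex set
$\{1,\ldots,n\}$ which have no cycle of length $g$ or less. In particular,
$R(n,d,2)$ counts all $d$-regular graphs. We seek an estimate of
$R(n,d,g)$ to within a factor $1+o(1)$ as $n\to\infty$, with $g$ as large
as possible.

Graphs of large girth are central objects in extremal graph theory, and
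have been used in coding theory since the work of Gallager~\cite{Gal}.
For fixed $d$ the girth is at most $(2+o(1))\log_{d-1}n$. Erd\H os and
Sachs~\cite{ES} showed that $\log_{d-1}n-O(1)$ can be attained, and the
known constructions with a better leading constant, such as~\cite{LPS},
rely on algebra.

The enumeration problem was solved for bounded $d$ and $g$ by
Bollob\'as~\cite{Bol} and Wormald~\cite{W81}. McKay and Wormald~\cite{MW}
treated the case $g=2$, $d=o(n^{1/2})$. To our knowledge, the strongest
result for general $g$ is the following theorem of McKay, Wormald and
Wysocka.

\begin{theorem}[\cite{MWW}]\label{t:MWW}
If $d,g\ge3$ and $(d-1)^{2g-1}=o(n)$ then
\[
 \frac{R(n,d,g)}{R(n,d,2)}
 =\exp\biggl(-\sum_{k=3}^g\frac{(d-1)^k}{2k}+o(1)\biggr).\quad\qedsymbol
\]
\end{theorem}

For fixed $d$, Theorem~\ref{t:MWW} stops halfway to the Erd\H os--Sachs
bound. Lu and Sz\'ekely~\cite{LuS} reached a similar range using the local
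lemma. Johnson~\cite{Joh} extended the Poisson approximation of the cycle
counts to about $\frac23\log_{d-1}n$, but in total variation, which does
not determine a probability as small as this one. For girth
$c\log_{d-1}n$ with any $c<1$, Linial and Simkin~\cite{LS} proved that the
number of graphs is $(\Omega(n))^{dn/2}$. The asymptotic value for
$\frac12<c<1$ has remained open.

\bigskip

Our main result supplies this value, and also allows $d$ to grow. Define
\[
 \lambda=\sum_{k=1}^g\frac{(d-1)^k}{2k},\qquad
 \theta=\theta(d,g)=\frac{(d-2)^2}{12\,d(d-1)}
   \sum_{\substack{i,j,k\ge1\\ i+j,\;i+k,\;j+k\,\le\, g}}(d-1)^{i+j+k}.
\]

\begin{theorem}\label{main}
For every $\eps>0$ there is a constant $C$ such that the following holds.
Suppose that $n\to\infty$ with $dn$ even, $d\ge3$, $g\ge2$ and
$(d-1)^g\le n^{1-\eps}$. Then
\[
 R(n,d,g)=\frac{(dn)!}{(dn/2)!\;2^{dn/2}\,(d!)^n}\,
 \exp\biggl(-\lambda-\frac{\theta}{n}
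      +O\biggl(\frac{g^C(d-1)^g}{n}\biggr)\biggr).
\]
\end{theorem}

\begin{proof}
The argument occupies Sections~\ref{s:switch} and~\ref{s:families}.
We work in the pairing model, weighting each pairing according to its
number of short cycles. In Section~\ref{s:switch} we use switchings to show
that the logarithm of the total weight has an expansion in powers of $1/n$,
with a remainder which is small throughout our range. In
Section~\ref{s:families} we estimate the coefficients, and find that all
large contributions cancel except for those of single cycles and single
theta graphs. The theorem is obtained from~\eqref{RtoP} and the case $z=0$
of Corollary~\ref{pgf}.
\end{proof}

The error term is $o(1)$, since $g\le\log_2n$. For $g=2$ the exponent is
$-(d^2-1)/4-d^3/(12n)+O(d^2/n)$, in agreement with~\cite{MW}. For fixed $d$
and $g=\lfloor c\log_{d-1}n\rfloor$, the formula cannot extend to any
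$c>1$. Indeed, its main term is then positive and tends to zero, so it is
not asymptotic to an integer.

We can now say exactly how far the formula of Theorem~\ref{t:MWW} persists.

\begin{corollary}\label{threshold}
Under the conditions of Theorem~\ref{main}, with $g\ge3$, the conclusion of
Theorem~\ref{t:MWW} holds if and only if
$(d-1)^{\lfloor 3g/2\rfloor}=o(n)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, it holds if and only if
$\theta(d,g)-\theta(d,2)=o(n)$. The nonnegative integers $g-i-j$, $g-i-k$,
$g-j-k$ determine $(i,j,k)$ and have sum $3g-2(i+j+k)$. Hence
$i+j+k=\lfloor3g/2\rfloor-l$ with $l\ge0$, and each $l$ occurs $O(l^2+1)$
times. The value $l=0$ is attained by
$(\lfloor g/2\rfloor,\lfloor g/2\rfloor,\lceil g/2\rceil)\ne(1,1,1)$. So
$\theta(d,g)-\theta(d,2)$ lies between two positive constant multiples of
$(d-1)^{\lfloor3g/2\rfloor}$.
\end{proof}

For example, if $3\le d\le n^{1/3-\eps}$ then a random $d$-regular graph is
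triangle-free with probability
\[
 \exp\biggl(-\frac{(d-1)^3}{6}-\frac{d^4}{4n}
       +O\biggl(\frac{d^3}{n}\biggr)\biggr),
\]
whereas Theorem~\ref{t:MWW} requires $d=o(n^{1/5})$. (For recent work on
the structure of random triangle-free regular graphs, see~\cite{DG}.)

The two terms in Theorem~\ref{main} have a simple meaning. A \emph{theta
graph} consists of three internally disjoint paths joining two distinct
vertices. To first order, $\lambda$ is the expected number of cycles of
length at most $g$ in a random pairing, and $\theta/n$ is the expected
number of theta graphs whose three cycles all have length at most~$g$. The
corresponding expansions for binomial random graphs~\cite{MNPS,SW} need
more and more terms as the end of their range is approached. Here
regularity makes the additional terms cancel.

In Section~\ref{s:eigen} we apply the same switchings to eigenvalues. The
\emph{nontrivial} eigenvalues of a $d$-regular graph are those of its
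adjacency matrix, with one copy of $d$ removed.

\begin{theorem}\label{spectral}
Fix $d\ge3$ and $\eps>0$. Suppose that $n\to\infty$ with $dn$ even, $g\ge2$
and $(d-1)^g\le n/10$. Then, with probability $1-o(1)$, a uniformly random
$d$-regular graph on $n$ vertices with girth greater than $g$ has all
nontrivial eigenvalues at most $2\sqrt{d-1}+\eps$ in absolute value.
\end{theorem}

The case $g=2$ is Friedman's theorem~\cite{Fri} (see also~\cite{Bor}),
which we use in the proof. Theorem~\ref{spectral} gives nearly Ramanujan
graphs of every degree with girth $\log_{d-1}n-O(1)$. Previously
Paredes~\cite{Par} obtained girth $c\log_{d-1}n$ for a small constant $c$,
by removing short cycles from a random regular graph.

Our approach is modelled on that of Greenhill and McKay~\cite{GM}, who
counted sparse integer matrices by attaching weights to pairings and
comparing the weights of neighbouring classes by switchings. Short cycles
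and theta graphs take the roles of their double and triple pairs. The plan
of first proving that an expansion in $1/n$ exists, and only afterwards
examining its coefficients, is familiar from~\cite{Fri} and~\cite{CGTV}.
Identity~\eqref{KS} below is an equation of Kirkwood--Salsburg
type~\cite{Rue}.

Throughout the paper we write
\[
 b=d-1,\qquad q=b^g,\qquad \xi=q/n,\qquad [x]_k=x(x-1)\cdots(x-k+1).
\]
Since $g/k\le1+(g-k)$ for $1\le k\le g$, and $b\ge2$, we have
\begin{equation}\label{lambda}
 \lambda\le 2q/g .
\end{equation}
By $\Ot(\phi)$ we mean a quantity of absolute value at most $Cg^C|\phi|$.
The constant $C$ may depend on $\eps$ and on parameters which are stated to
be fixed, but in Sections~\ref{s:switch} and~\ref{s:families} it never
depends on $n$, $d$, $g$ or the weight~$z$. The word ``bounded'' is used in
the same sense. We always assume that $n$ is sufficiently large.

\section{Switchings on pairings}\label{s:switch}

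We use the \emph{pairing model}; see~\cite{Bol,W99}. There are $N$
\emph{points} $(v,i)$, where $1\le v\le n$ and $1\le i\le d$, and the $d$
points with a given $v$ form a \emph{cell}. A \emph{partial pairing} $H$ is
a set of disjoint pairs of points. Points in no pair of $H$ are
\emph{free}, and $H$ is a \emph{pairing} if there are none.

We regard $H$ as a multigraph whose vertices are the cells that it meets.
Its \emph{rank} $r(H)$ is the dimension of its cycle space modulo~2. Thus
$H$ has fewer than $2^{r(H)}$ cycles, and at most $2^{r(H)}$ paths from any
cell to any other. Loops and double pairs count as cycles of length 1
and~2. The number of partial pairings which are cycles of length $k$ is
$[n]_k(db)^k/(2k)$.

Call a cycle \emph{short} if its length is at most $g$, and let $X(H)$ be
the number of short cycles in~$H$. The symbols $\Pr$ and $\E$, without
subscripts, refer to a uniformly random pairing $P$. We write $X=X(P)$, and
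conditioning on $H$ means conditioning on $H\subseteq P$. Each simple graph
arises from $(d!)^n$ pairings, so
\begin{equation}\label{RtoP}
 R(n,d,g)=\frac{N!}{(N/2)!\;2^{N/2}\,(d!)^n}\,\Pr(X=0).
\end{equation}

For $0\le z\le1$, define the \emph{weight} of a partial pairing $H$ by
\[
 W(H)=W_z(H)=\sum_{P\supseteq H}z^{X(P)-X(H)},
\]
where the sum is over pairings and $0^0=1$. If $W(H)>0$, let $\Pr_H$ and
$\E_H$ refer to the distribution on pairings $P\supseteq H$ which is
proportional to these summands. The summand is a nonincreasing function of
$X(P)$, so
\begin{equation}\label{dominate}
 \E_HX\le\E(X\mid H).
\end{equation}
The derivative of $W(\emptyset)$ with respect to $z$ is $\sum_CW(C)$, where
$C$ runs over all short cycles. Hence, for $z>0$,
\begin{equation}\label{integral}
 \log\E z^X=-\int_z^1\sum_C\frac{W_\zeta(C)}{W_\zeta(\emptyset)}\,d\zeta .
\end{equation}
We will estimate such ratios of weights using the \emph{switching} which
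replaces two pairs $aa'$, $xx'$ by the pairs $ax$, $a'x'$.

\begin{lemma}\label{switch}
Let $H'$ be a partial pairing obtained from $H$ by adding one pair $aa'$,
and suppose that $W(H')>0$. Then
\[
 W(H)\ge\bigl(N-2|H'|-8q-2g\,\E_{H'}X\bigr)\,W(H').
\]
\end{lemma}

\begin{proof}
Take a pairing $P\supseteq H'$ and a point $x$ which is free in $H'$. Let
$xx'$ be the pair of $P$ containing $x$, and let $P'\supseteq H$ be the
result of the switching. Note that $P'$ determines $(P,x)$.

Suppose that some short cycle of $P'$ contains $ax$ or $a'x'$. Deleting the
new pairs from it leaves one or two paths, possibly trivial, of length less
than $g$ in $P\setminus\{aa',xx'\}$. There are two possibilities. First,
one of the paths may join the cell of $a$ or $a'$ to the cell of $x$
or~$x'$. This happens for at most $4(b+b^2+\cdots+b^g)\le8q$ choices
of~$x$. Otherwise one of the paths joins the cells of $x$ and $x'$, so that
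$xx'$ lies on a short cycle of $P$. This happens for at most $2gX(P)$
choices of~$x$.

For every other $x$, no short cycle is created, and the cycles of $H'$
through $aa'$ are destroyed. Then $X(P')-X(H)\le X(P)-X(H')$. Summing over
$P$ and these choices of $x$ gives the result.
\end{proof}

For the rest of this section assume that $q\le n^{1-\eps}$ and $z>0$.
In particular $\Ot(\xi)=o(1)$. For partial pairings $H\subseteq H'$, define
\[
 \psi(H,H')=N^{|H'\setminus H|}\,W(H')/W(H).
\]

\begin{lemma}\label{crude}
Fix $K$. If $H\subseteq H'$ and $|H'|\le Kg$ then $\psi(H,H')\le2$.
\end{lemma}

\begin{proof}
In any pairing, a given pair lies on at most $1+b+\cdots+b^{g-1}\le q$
short cycles. A short cycle of length $k$ which has no pair in $H'$ occurs,
conditional on $H'$, with probability at most $2N^{-k}$. By~\eqref{lambda}
and~\eqref{dominate}, we have $\E_{H'}X\le Kgq+2\lambda=\Ot(q)$. The same
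holds for all subsets of $H'$. Adding the pairs of $H'\setminus H$ one at a
time, Lemma~\ref{switch} gives $\psi(H,H')\le(1+\Ot(\xi))^{Kg}\le2$.
\end{proof}

Next we refine this bound to an expansion. Our quantities depend on $n$,
$d$, $g$, $z$ and some partial pairings. They are invariant under
permutations of the cells, so we may let $n$ vary while keeping the partial
pairings the same up to such permutations. For fixed $J\ge0$, write
$\phi\in\Ex_J$ if
\[
 \phi=\sum_{j=0}^{J-1}\phi_j\,\xi^j+\Ot(\xi^J),
\]
where each $\phi_j$ is a polynomial in $z$ of bounded degree whose
coefficients are $\Ot(1)$ and \emph{do not depend on~$n$}. The following
properties are immediate.
\begin{itemize}\itemsep=0pt
\item $\Ex_J$ is closed under multiplication. It is also closed under
linear combinations whose coefficients are independent of $n$ and $z$ and
have absolute values summing to $\Ot(1)$.
\item For $J\ge1$, the class $1+\xi\Ex_{J-1}$ is contained in $\Ex_J$. It
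is closed under reciprocals and under products of $\Ot(1)$ factors.
\item $1/n\in\xi\Ex_J$, and so $[n-v]_w/n^w\in\Ex_J$ whenever
$v,w=\Ot(1)$.
\end{itemize}
Say that $H$ is \emph{$K$-small} if $|H|\le Kg$ and $r(H)\le K$. In that
case $X(H)<2^K$.

\begin{lemma}\label{expand}
Fix $J,K\ge1$. If $H\subseteq H'$ and $H'$ is $K$-small then
$\psi(H,H')\in1+\xi\Ex_{J-1}$, uniformly over $H$ and $H'$.
\end{lemma}

\begin{proof}
We use induction on $J$, for all $K$ at once. We may assume that
\begin{equation}\label{IH}
 \psi(H,H')\in\Ex_{J-1}\quad
 \text{for every fixed $K$ and all $K$-small $H'\supseteq H$,}
\end{equation}
since for $J=1$ this follows from Lemma~\ref{crude}.

We first claim that, for every fixed $K$, if $H_1$ and $H_2$ are $K$-small
and have the same free points then
\begin{equation}\label{exchange}
 W(H_2)/W(H_1)\in1+\xi\Ex_{J-1}.
\end{equation}
For a perfect matching $L$ of the free points, let $Y_i=Y_i(L)$ be the
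number of short cycles of $H_i\cup L$ which use pairs from both $H_i$
and~$L$. Then $W(H_i)=\sum_Lz^{X(L)+Y_i}$, and therefore
\[
 W(H_1)\,\E_{H_1}z^{Y_2}=\sum_Lz^{X(L)+Y_1+Y_2}=W(H_2)\,\E_{H_2}z^{Y_1}.
\]
By symmetry it is enough to show that
$\E_{H_1}z^{Y_2}\in1+\xi\Ex_{J-1}$.

Fix $f\ge1$. Classify the $f$-sets of cycles counted by $Y_2$ according to
the set $Q$ of their pairs outside $H_2$, and let $c(Q)$ be the number of
$f$-sets which give~$Q$. Then
\begin{equation}\label{moment}
 \E_{H_1}\binom{Y_2}{f}
 =\sum_Q c(Q)\,z^{X(H_1\cup Q)-X(H_1)}\,N^{-|Q|}\,\psi(H_1,H_1\cup Q),
\end{equation}
where the sum is over those $Q$ with $c(Q)>0$.

Let $v$ be the number of cells met by $H_1$, or equally by $H_2$. Let $w$
be the number of other cells met by $Q$, and put $\delta=|Q|-w$. By adding
the $f$ cycles in turn, we can build $Q$ from a sequence of \emph{ears}.
An ear is a path or closed path, of length at most $g$, whose end cells are
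already present and whose interior cells are new. Each ear contributes 1 to
$\delta$, so there are exactly $\delta\ge1$ ears, and
$r(H_i\cup Q)\le K+\delta$ for $i=1,2$. In particular
\begin{equation}\label{fewcycles}
 f<2^{K+\delta}\quad\text{and}\quad c(Q)\le2^{f(K+\delta)}.
\end{equation}
At most $(2K+f)g$ cells are present at any stage, so an ear of length
$\ell$ can be chosen in $\Ot(d^2)(Nb)^{\ell-1}$ ways. Multiplying by
$N^{-\ell}$ and summing over $\ell\le g$ gives $\Ot(\xi)$. Hence the sum of
$N^{-|Q|}$ over all $Q$ with a given $\delta$ is at most
$\bigl(\Ot(\xi)\bigr)^\delta$. By Lemma~\ref{crude} and~\eqref{fewcycles},
the terms of~\eqref{moment} with $\delta\ge J$ have sum $\Ot(\xi^J)$.

Divide the sets $Q$ with $\delta<J$ into orbits under permutations of the
$n-v$ cells not met by $H_1$. The sum of $N^{-|Q|}$ over an orbit has the
form $\kappa\,\xi^\delta[n-v]_w/n^w$, with $\kappa>0$ independent of~$n$.
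Letting $n\to\infty$ in the bound just proved shows that the constants
$\kappa$ of these orbits have sum $\Ot(1)$. Also $H_1\cup Q$ is
$(K+f+J)$-small, so~\eqref{IH} applies to it, and the exponent of $z$
in~\eqref{moment} is bounded. We conclude that~\eqref{moment} lies in
$\xi\Ex_{J-1}$.

For integers $Y\ge0$ and $F\ge1$, Taylor's theorem gives
\begin{equation}\label{Taylor}
 \biggl|\,z^Y-\sum_{f=0}^{F-1}\binom Yf(z-1)^f\biggr|
 \le\binom YF(1-z)^F .
\end{equation}
Take $F=2^{K+J}$. By~\eqref{fewcycles}, all terms of~\eqref{moment} with
$f=F$ have $\delta\ge J$, so $\E_{H_1}\binom{Y_2}F=\Ot(\xi^J)$. This
proves~\eqref{exchange}.

\medskip

Now we prove the lemma. Since $\psi(H,H')$ is a product of at most $Kg$
factors in which one pair is added, we may suppose that
$H'=H\cup\{aa'\}$. For an ordered pair $(x,x')$ of distinct free points of
$H'$, put
\[
 H_1=H\cup\{aa',xx'\},\qquad H_2=H\cup\{ax,a'x'\}.
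\]
These are $(K+2)$-small. Classifying pairings by the partners of $a$ and
$a'$, or by the partner of $x$, we obtain
\begin{align*}
 W(H)&=z^{X(H')-X(H)}\,W(H')+\sum_{x,x'}z^{X(H_2)-X(H)}\,W(H_2),\\
 (N-2|H'|)\,W(H')&=\sum_{x,x'}z^{X(H_1)-X(H')}\,W(H_1).
\end{align*}
Subtracting, and dividing by $NW(H')$, gives
\begin{align*}
 \frac1{\psi(H,H')}&=1+\frac{z^{X(H')-X(H)}-2|H'|}{N}\\
 &\quad+\frac1{N^2}\sum_{x,x'}\psi(H',H_1)
   \biggl(z^{X(H_2)-X(H)}\,\frac{W(H_2)}{W(H_1)}-z^{X(H_1)-X(H')}\biggr).
\end{align*}
Every summand lies in $\Ex_{J-1}$, by~\eqref{IH} and~\eqref{exchange}.
Suppose that $H'$ meets $v'$ cells, and divide the pairs $(x,x')$ into
orbits under permutations of the other cells. If $x$ and $x'$ lie in
distinct cells not met by $H'$, then both exponents in the summand vanish,
so the summand lies in $\xi\Ex_{J-1}$ by~\eqref{exchange}. Such pairs form
$d^2$ orbits of size $[n-v']_2$. The remaining pairs form $\Ot(d^2)$
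orbits, each of size $1$ or $n-v'$. As $N^2=d^2n^2$, it follows that
$1/\psi(H,H')\in1+\xi\Ex_{J-1}$, which completes the induction.
\end{proof}

\begin{corollary}\label{logexpand}
There are polynomials $A_j(z)$, depending on $d$ and $g$ but not on $n$,
with the following properties. For fixed $j$ the degree of $A_j$ is
bounded, $A_0(z)=-(1-z)\lambda$, and for fixed $J\ge1$,
\[
 \log\E z^X=\sum_{j=0}^{J-1}A_j(z)\,n^{-j}+\Ot(q\xi^J)\qquad(0\le z\le1).
\]
\end{corollary}

\begin{proof}
The integrand in~\eqref{integral} equals
\[
 \sum_{k=1}^g\frac{b^k}{2k}\,\frac{[n]_k}{n^k}\,\psi(\emptyset,C_k),
\]
where $C_k$ is any cycle of length $k$. Apply Lemma~\ref{expand} and
integrate. The case $z=0$ follows by continuity. Letting $n\to\infty$ with
$d$ and $g$ fixed shows that $A_j$ does not depend on~$J$.
\end{proof}

\section{Families of short cycles}\label{s:families}

The argument so far shows only that $A_j=\Ot(q^{j+1})$. In this section we
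save a factor of $q$ for all $j\ge1$, apart from one explicit term
in~$A_1$.

A \emph{family} is a set $\F$ of short cycles whose union $U=U(\F)$ is a
partial pairing. A \emph{triple} of $\F$ is a set of three of its cycles
whose union is a theta graph. A cycle of $\F$ is \emph{essential} if it is
not contained in the union of the others. Let $\nu(\F)$ be the number of
triples and let $\mu(\F)$ be the number of essential cycles. Define the
\emph{slack} of a partial pairing $H$ to be $\Delta(H)=g\,r(H)-|H|$.

\begin{lemma}\label{slack}
Let $\F$ be a nonempty family with union $U$, and let $h$ be the length of
a shortest cycle in~$U$.
\begin{itemize}\itemsep=0pt
\item[\rm(a)] $\Delta(U)\ge g-h\ge0$.
\item[\rm(b)] If $\nu(\F)\ge1$ then $\Delta(U)\ge g/2$.
\item[\rm(c)] If $\Delta(U)<g$ then $\nu(\F)\le1$ and
$\mu(\F)=|\F|-3\nu(\F)$.
\end{itemize}
\end{lemma}

\begin{proof}
Adding a short cycle which is not already present raises the rank by at
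least 1 and adds at most $g$ pairs. So the slack does not decrease, and it
increases by at least $g$ if the rank rises by 2 or more. In particular
$\Delta(U)\ge\Delta(U')$ for all $U'\subseteq U$. Taking $U'$ to be a
shortest cycle gives~(a). The union of a triple has rank 2 and at most
$3g/2$ pairs, which gives~(b).

Suppose that $\Delta(U)<g$. In whatever order the cycles of $\F$ are added
to the empty set, the rank never rises by more than~1. By induction, every
subfamily spans the cycle space of its union. Hence every inessential cycle
belongs to a minimal nonempty subfamily with sum zero modulo~2. If such a
subfamily has $f$ cycles then $f\ge3$ and its union has rank $f-1$. Each
pair in the union is covered at least twice, so the slack is at least
$(f-1)g-fg/2$. This forces $f=3$, and a union of three distinct cycles
which has rank 2 is a theta graph. Thus the inessential cycles are exactly
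those which lie in triples.

Two distinct triples share at most one cycle. If they share one, the other
four cycles form a minimal subfamily with sum zero, which we have excluded.
If they share none, their union has rank 4 and at most $3g$ pairs, so its
slack is at least~$g$. Therefore $\nu(\F)\le1$, and (c) follows.
\end{proof}

The \emph{components} of a family are the subfamilies corresponding to the
connected components of its union. A \emph{type} $\gamma$ is an isomorphism
class of families with one component, where we may permute both the cells
and the points within each cell. Let $f_\gamma$, $\nu_\gamma$, $\mu_\gamma$
be its numbers of cycles, triples and essential cycles. Let $v_\gamma$,
$e_\gamma$, $r_\gamma$, $h_\gamma$, $\Delta_\gamma$ be the number of cells,
number of pairs, rank, girth and slack of its union. Then
$v_\gamma\le e_\gamma\le gr_\gamma$. There are $\Ot(1)$ types of any fixed
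rank, since the union is a subdivision of one of a bounded number of
multigraphs and contains a bounded number of cycles.

There are $c_\gamma[n]_{v_\gamma}$ families of type $\gamma$, where
$c_\gamma$ is independent of $n$. Every cell of the union has degree at
least 2, so $c_\gamma\le(db)^{v_\gamma}d^{2(e_\gamma-v_\gamma)}$. Introduce
indeterminates $t$ and $y$, and define the monomial
\[
 \omega_\gamma=c_\gamma d^{-e_\gamma}(-t)^{f_\gamma}y^{\nu_\gamma}
               n^{1-r_\gamma}.
\]
As $e_\gamma-v_\gamma=r_\gamma-1$ and $d\le2b$, its coefficient is
controlled by
\begin{equation}\label{activity}
 c_\gamma d^{-e_\gamma}\le2^{r_\gamma}b^{e_\gamma}
   =(2q)^{r_\gamma}b^{-\Delta_\gamma}.
\end{equation}

Let $M_\gamma=M_\gamma(\F)$ be the number of components of type $\gamma$.
Then $U(\F)$ has $V=\sum_\gamma v_\gamma M_\gamma$ cells and
$E=\sum_\gamma e_\gamma M_\gamma$ pairs. Define
\begin{equation}\label{Zdef}
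 Z=\sum_\F(-t)^{|\F|}y^{\nu(\F)}\Pr\bigl(U(\F)\subseteq P\bigr)
  =\sum_{(M_\gamma)}\Gamma(V,E)\prod_\gamma
       \frac{\omega_\gamma^{M_\gamma}}{M_\gamma!},
\end{equation}
where
\[
 \Gamma(V,E)=\prod_{i=0}^{V-1}\Bigl(1-\frac in\Bigr)
             \prod_{i=0}^{E-1}\Bigl(1-\frac{2i+1}{N}\Bigr)^{-1}.
\]
For given $d$ and $g$, the coefficient of $t^fy^\nu$ is a rational function
of $n$ which stays bounded as $n\to\infty$. We expand it in powers of
$1/n$, and so regard $Z$ as a formal power series in $t$, $y$ and $1/n$.
For a function $\phi$ on families, let $\av\phi$ be the result of inserting
the factor $\phi(\F)$ into the sum~\eqref{Zdef} and dividing by~$Z$. If
$\phi$ is a function of the component counts, then shifting the summation
index $M_\gamma$ gives
\begin{equation}\label{KS}
 \av{M_\gamma\phi}=\omega_\gamma\,\Bigl\langle\phi^\gamma\,
   \frac{\Gamma(V+v_\gamma,E+e_\gamma)}{\Gamma(V,E)}\Bigr\rangle,
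\end{equation}
where $\phi^\gamma$ is obtained from $\phi$ by replacing $M_\gamma$ with
$M_\gamma+1$.

Call a formal series \emph{negligible} if, for fixed $f,\nu,j$, its
coefficient of $t^fy^\nu n^{-j}$ is $\Ot(q^j)$. Call it \emph{strongly
negligible} if, in addition, that coefficient is $\Ot(q^{j-1/2})$ whenever
$\nu\ge1$. Both classes are closed under sums and products.

Put $\eta_\gamma=M_\gamma/n$. Let $\A$ be the ring of formal power series
in $1/n$ and the $\eta_\gamma$ in which the coefficient of each monomial is
$\Ot(1)$. Here the implicit constant may depend on the degree of the
monomial and on the ranks of the types appearing in it. Note that $V/n$ and
$E/N$ belong to $\A$. In statements about a particular type $\gamma$,
constants may also depend on~$r_\gamma$.

\begin{lemma}\label{average}
If $\phi\in\A$ then $\av\phi$ is strongly negligible, and
$\av{M_\gamma\phi}$ is the product of $\omega_\gamma$ and a strongly
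negligible series.
\end{lemma}

\begin{proof}
The series $\phi^\gamma$ is obtained by replacing $\eta_\gamma$ with
$\eta_\gamma+1/n$, so it lies in~$\A$. The ratio in~\eqref{KS} also lies in
$\A$, being a product of $\Ot(1)$ factors $1-(V+i)/n$ and
$(1-(2E+2i+1)/N)^{-1}$ with $i=\Ot(1)$. Hence
$\av{M_\gamma\phi}=\omega_\gamma\av{\phi'}$ with $\phi'\in\A$, and the
second assertion follows from the first.

We bound the terms of $\av\phi$ of degree $j$ in $1/n$ by induction on $j$,
for all $\phi\in\A$ at once. A monomial of $\phi$ can contribute to these
terms only if its degree is at most $j$ and, by~\eqref{KS}, all of its
types have rank at most~$j$. There are $\Ot(1)$ such monomials, so it
suffices to treat one. Powers of $1/n$, including 1, are strongly
negligible. Any other monomial is divisible by some $\eta_\gamma$, so its
average is $(\omega_\gamma/n)\av{\phi'}$ for some $\phi'\in\A$. Now
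$\omega_\gamma/n$ has degree $r_\gamma\ge1$ in $1/n$, and it is strongly
negligible by~\eqref{activity} and Lemma~\ref{slack}(a),(b). The inductive
hypothesis for $\phi'$ gives the required bound.
\end{proof}

The next lemma is where regularity produces the cancellation. It says that
conditioning on a family has very little effect on the expected number of
other short cycles.

\begin{lemma}\label{cancel}
For a family $\F$ with union $U$, let $D(\F)=\E\bigl(X-X(U)\mid U\bigr)$.
Then $\av D-\lambda$ is negligible.
\end{lemma}

\begin{proof}
We will show that there are $\phi_0,\phi_\gamma\in\A$ with
\begin{equation}\label{Dform}
 D=\lambda+\frac qn\,\phi_0
    +\sum_\gamma q\,b^{-h_\gamma}\eta_\gamma\,\phi_\gamma .
\end{equation}
This is enough, by Lemma~\ref{average}. Indeed, $q/n$ is negligible, and so
is $qb^{-h_\gamma}\omega_\gamma/n$ by~\eqref{activity} and
Lemma~\ref{slack}(a). Only the $\Ot(1)$ types with $r_\gamma\le j$
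contribute to the terms of degree $j$ in $1/n$.

Let $N'=N-2E$ be the number of free points of $U$. A \emph{passage} of
length $\ell\ge0$ consists of an oriented path of length $\ell$ in $U$, a
free \emph{entry} point in its first cell, and a different free \emph{exit}
point in its last cell. For $\ell=0$ the path may be any one of the $n$
cells. A passage is \emph{inner} if its cells are met by~$U$.

Consider a cycle $C$ such that $U\cup C$ is a partial pairing and
$|C\setminus U|=s\ge1$. It is described in exactly $2s$ ways by a sequence
of $s$ cell-disjoint passages, in which each exit is paired with the
cyclically next entry. Let $I_m(\ell)$ be the number of sequences of $m$
cell-disjoint inner passages with total length~$\ell$. Then
\begin{equation}\label{Dexact}
 D=\sum_{\substack{s\ge1,\ \ell\ge0\\ s+\ell\le g}}\;\sum_{m=0}^s
   \frac1{2s}\binom sm
   \frac{I_m(\ell)\,[n-V]_{s-m}\,(db)^{s-m}}
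        {(N'-1)(N'-3)\cdots(N'-2s+1)} .
\end{equation}
Define $D^*$ by making three changes to~\eqref{Dexact}. Replace the product
in the denominator by $(N')^s$, replace $[n-V]_{s-m}$ by $(n-V)^{s-m}$, and
replace $I_m(\ell)$ by the corresponding number $I^*_m(\ell)$ of sequences
with no disjointness condition.

We first compare $D$ with $D^*$. The summand of~\eqref{Dexact} is
\[
 \frac{b^{s-m}d^m}{2s}\binom sm\cdot\frac{I_m(\ell)}{d^{2m}n^m}\cdot
 \biggl(\frac{[n-V]_{s-m}}{n^{s-m}}
        \prod_{i=0}^{s-1}\frac{N}{N'-2i-1}\biggr).
\]
The first factor is at most $(2g)^mq$. The third factor lies in $\A$, and
our changes alter it by an element of $n^{-1}\A$. For the second factor,
classify sequences of inner passages by the partition of $\{1,\ldots,m\}$
which records when two passages lie in the same component. A component of
fixed rank contains $\Ot(d^2)$ passages. So a partition with $m'$ blocks
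contributes a polynomial of degree at most $m'$ in the $M_\gamma$, with
coefficients $\Ot(d^{2m})$. The partition with $m$ blocks contributes
equally to $I_m(\ell)$ and $I^*_m(\ell)$. Hence the second factor also lies
in $\A$ and is altered by an element of $n^{-1}\A$. It is homogeneous of
degree $m$ in $1/n$ and the $\eta_\gamma$, so only bounded values of $m$
affect a monomial of fixed degree. Therefore $D-D^*\in(q/n)\A$.

It remains to evaluate $D^*$. Let $\rho_\ell$ be the number of all passages
of length $\ell$, and put $\rho(u)=\sum_{\ell\ge0}\rho_\ell u^{\ell+1}$.
By the binomial theorem,
\begin{equation}\label{Dstar}
 D^*=-\frac12\sum_{k=1}^g\,[u^k]\log\bigl(1-\rho(u)/N'\bigr).
\end{equation}
Let $\sigma_\ell$ be the number of ways to choose the path and the entry
point of a passage of length $\ell$, without requiring an exit. Thus
$\sigma_0=N'$. Given such a choice, the last cell has exactly $b$ points
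other than the one by which it was entered. Each of them is free, or is
paired by $U$ with a point in a cell off the path, or is paired by $U$ with
a point in a cell on the path. Writing $\tau_{\ell+1}$ for the total number
of occurrences of the third case, we have
\[
 b\,\sigma_\ell=\rho_\ell+\sigma_{\ell+1}+\tau_{\ell+1}\qquad(\ell\ge0).
\]
With $\sigma(u)=\sum_{\ell\ge1}\sigma_\ell u^\ell$ and
$\tau(u)=\sum_{\ell\ge1}\tau_\ell u^\ell$, this becomes
\begin{equation}\label{factor}
 1-\frac{\rho(u)}{N'}
 =(1-bu)\biggl(1+\frac1{N'}\Bigl(\sigma(u)+\frac{\tau(u)}{1-bu}\Bigr)\biggr).
\end{equation}
The factor $1-bu$ contributes exactly $\lambda$ to~\eqref{Dstar}.

Both $\sigma(u)$ and $\tau(u)$ are sums over the components. A component of
type $\gamma$ contributes $\Ot(d)$ to each coefficient. It contributes
nothing to $\tau_\ell$ for $\ell<h_\gamma$, since the third case closes a
cycle in~$U$. So the second factor of~\eqref{factor} is
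\[
 1+(1-2E/N)^{-1}\sum_\gamma\eta_\gamma\,G_\gamma(u),
 \quad\text{where}\quad
 [u^k]\,G_\gamma(u)=\Ot\bigl(\max\{1,b^{k-h_\gamma}\}\bigr)
\]
and $G_\gamma$ is independent of $n$ and~$\F$. For $k\le g$, the
coefficient of $u^k$ in a product $G_{\gamma_1}\cdots G_{\gamma_i}$ is
therefore $\Ot(qb^{-h})$, where $h$ is the least of
$h_{\gamma_1},\ldots,h_{\gamma_i}$. Expand the logarithm of the second
factor, and assign each term to one of its types with the least girth. The
result has the form of the last sum in~\eqref{Dform}, as required.
\end{proof}

\begin{lemma}\label{logZ}
The series $\log Z+t\lambda+t^3y\,\theta/n$ is negligible.
\end{lemma}

\begin{proof}
Write $\equiv$ for equality up to a negligible series.
By~\eqref{activity} and Lemma~\ref{average}, we have
$\av{M_\gamma}\equiv0$ whenever $\Delta_\gamma\ge g$. In the sums over
$\gamma$ below, only $\Ot(1)$ types contribute to any fixed coefficient.

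A family with a distinguished essential cycle is obtained in a unique way
from a family $\F$ by adding a cycle not contained in $U(\F)$, and this
addition creates no triple. Hence $\av\mu=-t\av D$. By
Lemmas~\ref{slack}(c) and~\ref{cancel},
\[
 \Bigl(t\frac{\partial}{\partial t}-3y\frac{\partial}{\partial y}\Bigr)\log Z
 =\sum_\gamma(f_\gamma-3\nu_\gamma)\av{M_\gamma}
 \equiv\sum_\gamma\mu_\gamma\av{M_\gamma}
 =-t\av D\equiv-t\lambda .
\]
The operator on the left multiplies $t^fy^\nu$ by $f-3\nu$. So the part of
$\log Z+t\lambda$ with $f\ne3\nu$ is negligible. The part with $f=\nu=0$
is zero.

Next consider the terms with $\nu\ge2$. We have
\[
 y\frac{\partial}{\partial y}\log Z=\sum_\gamma\nu_\gamma\av{M_\gamma}.
\]
After discarding the types with $\Delta_\gamma\ge g$, Lemma~\ref{slack}
leaves only types with $\nu_\gamma=1$ and $\Delta_\gamma\ge g/2$. For these,
$q^{-1/2}\omega_\gamma$ is negligible by~\eqref{activity}. A term of
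$\av{M_\gamma}$ divisible by $y^2$ must take a factor $y$ from the strongly
negligible series in Lemma~\ref{average}, which supplies the factor
$q^{-1/2}$. So the part of $\log Z$ with $\nu\ge2$ is negligible.

Only the coefficient of $t^3y$ remains. Every term of $Z$ which is
divisible by $y$ is divisible by $t^3$, so this coefficient is the same in
$\log Z$ as in~$Z$. It is minus the expected number of theta graphs in $P$
whose three cycles are short. Ordering the two branch cells and the three
paths, and writing $\ell=i+j+k$, we find that this expectation is
\[
 \frac1{12}\sum_{i,j,k}
 \frac{[n]_{\ell-1}\,[d]_3^2\,(db)^{\ell-3}}{(N-1)(N-3)\cdots(N-2\ell+1)},
\]
summed over the same range as in the definition of $\theta$. The leading
term is $\theta/n$, and each later coefficient is $\Ot(q^{3/2})$. Hence the
expectation differs from $\theta/n$ by a negligible series.
\end{proof}

\begin{corollary}\label{pgf}
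If $q\le n^{1-\eps}$ then, uniformly for $0\le z\le1$,
\[
 \log\E z^X=-(1-z)\lambda-(1-z)^3\,\theta/n+\Ot(\xi).
\]
\end{corollary}

\begin{proof}
Put $z=1-t$. We first check the identity of formal power series
\begin{equation}\label{identify}
 \sum_{j\ge0}A_j(1-t)\,n^{-j}=\log Z\big|_{y=1}.
\end{equation}
For this purpose hold $d$ and $g$ fixed. We have
$Z|_{y=1}=\sum_f(-t)^f\,\E\binom Xf$, and each $\E\binom Xf$ is bounded as
$n\to\infty$. Let $t=c/n$, where $c>0$ is arbitrary. By~\eqref{Taylor}, the
right side of~\eqref{identify} becomes the asymptotic expansion of
$\log\E z^X$ in powers of $1/n$. So does the left side, by
Corollary~\ref{logexpand}. Since this holds for every $c>0$, the homogeneous
parts of the two sides agree, proving~\eqref{identify}.

Now let $d$ and $g$ be arbitrary. For fixed $j$ the degree of $A_j$ is
bounded, and the coefficient of $t^f$ in $\log Z$ has degree at most
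$\binom f3$ in~$y$. So $A_j$ is determined by a bounded number of
coefficients of $\log Z$. Lemma~\ref{logZ} now gives, for $0\le z\le1$,
\[
 A_1(z)=-(1-z)^3\theta+\Ot(q),\qquad A_j(z)=\Ot(q^j)\quad(j\ge2).
\]
Apply Corollary~\ref{logexpand} with $J=1+\lceil1/\eps\rceil$, for which
$q\xi^J\le\xi$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Eigenvalues}\label{s:eigen}

In this section $d$ is fixed and $q\le n/10$. Conditional on $X=0$, the
random pairing gives a uniformly random $d$-regular graph with girth
greater than~$g$. This event may be far less likely than the failure of
Friedman's theorem, so we cannot simply condition on it. Instead we treat
separately the vectors with bounded entries and the vectors with small
support.

\begin{lemma}\label{lower}
We have $\Pr(X=0)\ge e^{-2\lambda}=e^{-o(n)}$.
\end{lemma}

\begin{proof}
Let $C$ be a short cycle and let $z>0$. Apply the exact
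formula~\eqref{Dexact} with $U=C$, for which $I_m(\ell)\le(2g^2d^2)^m$. The
terms with $m=0$ have sum $\lambda(1+\Ot(1/n))$ and the others have sum
$\Ot(q/n)$. By~\eqref{lambda} and~\eqref{dominate}, it follows that
$2g\,\E_CX\le4q+\Ot(1)$. Since $12q\le\frac25N$, Lemma~\ref{switch} gives
\[
 \frac{W(C)}{W(\emptyset)}
 \le\frac2N\,\Pr\nolimits_\emptyset\bigl(C\setminus\{aa'\}\subseteq P\bigr)
 \qquad\text{for each pair }aa'\in C .
\]
For any pairing $P$, there are at most $Nb^k$ ways to choose a cycle $C$ of
length $k$, together with one of its $2k$ oriented pairs $aa'$, such that
$C\setminus\{aa'\}\subseteq P$. Hence $\sum_CW(C)/W(\emptyset)\le2\lambda$,
and the inequality follows from~\eqref{integral} on letting $z\to0$.
Finally $\lambda=o(n)$ by~\eqref{lambda}, because either $q\le n^{1/2}$ or
$g\ge\frac12\log_bn$.
\end{proof}

For a pairing $P$ and $\xvec\in\mathbb R^n$, let $B(\xvec)=2\sum x_ux_v$,
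where the sum is over the pairs of $P$, and $u,v$ are the cells of the
pair. For a simple graph this is the quadratic form of the adjacency
matrix. Define
\[
 \Phi(P)=\max_{\xvec\in[-1,1]^n}\biggl(\,
   \Bigl|B(\xvec)-\frac dn\Bigl(\sum_vx_v\Bigr)^{2}\Bigr|
   -2\sqrt b\,\|\xvec\|^2\biggr)\ge0 .
\]

\begin{lemma}\label{flat}
For fixed $\alpha>0$, we have $\Pr(\Phi>\alpha n\mid X=0)=o(1)$.
\end{lemma}

\begin{proof}
If a function of a pairing changes by at most $c$ under any switching, then
it differs from its mean by $s$ or more with probability at most
$2\exp(-s^2/(c^2N))$; see~\cite[Theorem~2.19]{W99}. This applies to $\Phi$
with $c=8$. The probability that $P$ is simple is bounded away from zero,
by Lemma~\ref{lower} with $g=2$. So, by Friedman's theorem, $\Phi=o(n)$
with probability bounded away from zero. The concentration bound now shows
that $\E\Phi=o(n)$, and hence that $\Pr(\Phi>\alpha n)=e^{-\Omega(n)}$. The
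result follows from Lemma~\ref{lower}.
\end{proof}

\begin{lemma}\label{local}
For every $\alpha\in(0,1)$ there is $\beta>0$ such that, conditional on
$X=0$, the following holds with probability $1-o(1)$. Every $\xvec$ with at
most $\beta n$ nonzero entries satisfies
$|B(\xvec)|\le(2+\alpha)\sqrt b\,\|\xvec\|^2$.
\end{lemma}

\begin{proof}
Take $z=0$. If $H$ is contained in a pairing with $X=0$, then $W(H)$ is the
number of such pairings and $\E_HX=0$. So Lemma~\ref{switch} gives
$\Pr(H\subseteq P\mid X=0)\le(2/N)^{|H|}$ whenever $|H|\le N/10$. Thus any
$m\le N/10$ specified edges are present with conditional probability at
most $(2d/n)^m$.

Let $\beta$ be small, let $1\le s\le\beta n$, and put
$m=\lfloor(1+\alpha)s\rfloor+1$. The conditional probability that some $s$
vertices span at least $m$ edges is at most
\[
 \binom ns\binom{\binom s2}{m}\Bigl(\frac{2d}n\Bigr)^m
 \le\Bigl(\frac{en}s\Bigr)^s\Bigl(\frac{eds}n\Bigr)^m
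 \le\bigl(e^3d^2(s/n)^\alpha\bigr)^s .
\]
If $\beta$ is small enough, the sum of these bounds over $s$ is $o(1)$. So
we may assume that every set of $s\le\beta n$ vertices spans at most
$(1+\alpha)s$ edges.

The remaining step is a form of an inequality of Hayes~\cite{Hay}. Applying
the edge bound to the sets $\{v\mid x_v^2>\tau\}$ and integrating over
$\tau>0$ gives
$\sum_{uv}\min\{x_u^2,x_v^2\}\le(1+\alpha)\|\xvec\|^2$, where the sum is
over the edges. Also
\[
 2|x_ux_v|\le b^{-1/2}\bigl(x_u^2+x_v^2+(b-1)\min\{x_u^2,x_v^2\}\bigr).
\]
Summing over the edges, we get
$|B(\xvec)|\le b^{-1/2}\bigl(d+(b-1)(1+\alpha)\bigr)\|\xvec\|^2$. The lemma
follows, since $d+b-1=2b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spectral}]
Fix $\alpha\in(0,1)$, and take $\beta\le\alpha$ as in Lemma~\ref{local}.
Put $L=\lceil1/\alpha\rceil$ and $K=(d^L/\beta)^{1/2}$. With probability
$1-o(1)$, the conclusion of Lemma~\ref{local} holds and, by
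Lemma~\ref{flat}, $K^2\Phi\le\alpha n$. Assume both.

Let $\zeta$ be a nontrivial eigenvalue. Choose an eigenvector $\xvec$ with
$\sum_vx_v=0$ and $\|\xvec\|^2=n$. At most $n/K^2$ vertices have
$|x_v|>K$. For $0\le i<L$, let $S_i$ be the set of vertices within distance
$i$ of one of them, so that $|S_i|\le d^Ln/K^2=\beta n$. The sets of edges
leaving $S_0,\ldots,S_{L-1}$ are disjoint, and the sum of $2|x_ux_v|$ over
all edges is at most $dn$. So for some $S=S_i$, the sum over the edges
leaving $S$ is at most $\alpha dn$.

Write $\xvec=\xvec'+\xvec''$, where $\xvec'$ is supported on $S$ and
$\xvec''$ on its complement. Then $\xvec''\in[-K,K]^n$, and the
Cauchy--Schwarz inequality gives
$(\sum_vx''_v)^2=(\sum_vx'_v)^2\le\beta n^2$. Therefore
\begin{align*}
 |\zeta|\,n&\le|B(\xvec')|+|B(\xvec'')|+\alpha dn\\
 &\le(2+\alpha)\sqrt b\,\|\xvec'\|^2+2\sqrt b\,\|\xvec''\|^2
     +K^2\Phi+\beta dn+\alpha dn\\
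 &\le\bigl(2\sqrt b+\alpha(\sqrt b+1+2d)\bigr)\,n .
\end{align*}
Taking $\alpha$ sufficiently small completes the proof.
\end{proof}

\end{document}
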